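\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{A sharp variance estimate in stochastic homogenization of discrete elliptic equations with mixing coefficients}
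\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy density $\E$ of the corrector for stationary, uniformly elliptic conductances on $\Z^d$, $d\ge2$. For i.i.d.\ conductances, Gloria and Otto proved that smooth averages of $\E$ on scale $L$ have variance $O(L^{-d})$, up to a logarithm in $d=2$. We prove a variance estimate for every rate of strong mixing. It only involves the mixing coefficient $\alpha(n)$ between two cubes of size $n$ whose distance is at least of order $n$.

If $\sum_n n^{d-1}\alpha(n)<\infty$, the classical condition for bounded random fields, then $\var[\sum\eta\E]\lesssim\sum\eta^2$ for all weights $\eta$, smooth or not, and all $d\ge2$. This condition on $\alpha$ cannot be weakened. For $\alpha(n)=n^{-\beta}$ with $\beta\ge2$ we obtain the optimal rate $L^{-\min\{\beta,d\}}$, with a logarithm if $\beta=d$. For every $\beta<2$ the variance can be infinite.
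\end{abstract}

\section{Introduction}

\subsection{Motivation, informal statement and optimality}

Give each edge of $\Z^d$, $d\ge2$, a random conductance in $[\lambda,1]$, and let $A(x)$ be the diagonal matrix of the conductances of the edges $[x,x+\ee_i]$. For a unit vector $\xi$ and $T\ge1$, the approximate corrector $\phi_T$ and its energy density are defined by
\begin{gather}
T^{-1}\phi_T-\nabla^*\cdot A(\xi+\nabla\phi_T)=0\quad\text{in }\Z^d,\label{corr}\\
\E_T=T^{-1}\phi_T^2+(\xi+\nabla\phi_T)\cdot A(\xi+\nabla\phi_T).\notag
\end{gather}
The case $T=\infty$ is that of the corrector itself, and the expectation of $\E_\infty$ is the homogenized conductivity in direction $\xi$. In a computation one replaces this expectation by a spatial average $\sum\eta\E_T$ of a single sample over a cube of size $L$. The variance of this average measures the random error.

Gloria and Otto \cite[Theorem 2.1]{GO11} proved that for i.i.d.\ conductances and $|\nabla\eta|\lesssim L^{-d-1}$ this variance is $O(L^{-d})$, with an extra power of $\ln T$ if $d=2$. We ask how much independence such an estimate needs.

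There is a natural benchmark. Suppose that two observables bounded by $1$, located in two well separated cubes of size $r$, have covariance at most $\alpha(r)$. If $F(x)$ is a bounded function of $A(x)$, summing covariances gives
\[
\var\Big[\sum\eta F\Big]\lesssim\sum_{r\le L}(r/L)^d\alpha(r),
\]
where $r$ runs over the powers of two. The rate $L^{-d}$ follows if $\sum_r r^d\alpha(r)<\infty$, which is the dyadic form of the condition of Ibragimov and Bolthausen \cite{Ib62,Bo}. The energy density is neither local nor bounded uniformly in $T$. Our main result is that nevertheless
\begin{equation}\label{intro}
\var\Big[\sum\eta\E_T\Big]\lesssim\sum_{r\le L}(r/L)^d\alpha(r)+\sum_{L<r\le\sqrt T}(r/L)^\kappa\alpha(r),\qquad\kappa=\kappa(d,\lambda)<2.
\end{equation}
The constant does not depend on $\alpha$, and $\eta$ need not be smooth. The estimate is optimal in the following three senses.
\begin{itemize}
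\item For $T\le L^2$, which includes the choice $L\sim\sqrt T$ advocated in \cite{GO11}, the second sum is empty. For every $\alpha$, the first sum is the exact order of the largest variance among all laws with that mixing rate.
\item If $\sum_rr^d\alpha(r)<\infty$, then $\var[\sum\eta\E_T]\lesssim\sum\eta^2$ for all $\eta$, uniformly in $T\le\infty$. If the series diverges, this fails for some law.
\item Let $\alpha(r)=r^{-\beta}$. For $\beta\ge2$, (\ref{intro}) gives the optimal rates $L^{-\beta}$, $L^{-d}\ln(2L)$ and $L^{-d}$ for $\beta<d$, $\beta=d$ and $\beta>d$, uniformly in $T$. For every $\beta<2$ there is a uniformly elliptic law for which $\sum\eta\E_\infty$ has infinite variance. So the second sum cannot be dropped, and no $\kappa<2$ works for all $\lambda$.
\end{itemize}
We do not determine the best $\kappa$ for a given $\lambda$.

\subsection{Discussion of earlier work}

Optimal rates have been obtained along two lines. The first starts from a functional inequality, following Naddaf and Spencer \cite{NS}. It includes \cite{GO11}, the estimates in all dimensions $d\ge2$ of Gloria, Neukamm and Otto \cite{GNO15}, and the theory of fluctuations of Duerinckx, Gloria and Otto \cite{DGO}. Slowly decaying correlations are treated in \cite{GNO21} under multiscale logarithmic Sobolev inequalities. Those authors point out that their results, which include stretched exponential moments, would fail under an $\alpha$-mixing condition. Extensions to degenerate independent conductances, which we do not consider, are in \cite{Da,GQ}.

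The second line is renormalization. Under a finite range of dependence, Armstrong, Kuusi and Mourrat \cite{AKM} proved the central limit scaling, with almost Gaussian tails, for smooth averages of the gradient, flux and energy density of the corrector in the continuum, for all $d\ge2$; see also \cite{GO15}. The absence of a logarithm in $d=2$ is thus not new in itself. Armstrong and Kuusi \cite{AK} developed this theory under a general concentration condition for sums. Algebraic $\alpha$-mixing enters their framework with a loss in the concentration exponent.

Under algebraic mixing conditions, Yurinskii \cite{Yu} and Armstrong and Mourrat \cite{AM} obtained suboptimal algebraic rates of homogenization, and \cite{AM} contains optimal moments for the radius of Lipschitz regularity. The mixing hypothesis in \cite{AM} concerns arbitrary pairs of sets, whereas ours concerns two cubes. To our knowledge, neither the variance estimate under the sharp summability condition nor the threshold $\beta=2$ has appeared before.

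We borrow several ideas. The approximate locality of the homogenization commutator comes from \cite{AKM,GO15,DGO}. Weak norms are used to control strong norms of solutions in \cite{AKM,BGO}. The pigeonhole and subadditivity arguments go back to \cite{AS,AM}, and Lemma~\ref{divcurl} quantifies the div-curl lemma of Murat and Tartar. The difficulty specific to our setting is that a cube of size $r$ may be entirely atypical with probability $\alpha(r)$. High moments are then unavailable, and nothing may be lost in the sum over scales. We propagate the variance together with a truncated moment of order slightly above two. For the latter, pairwise mixing suffices thanks to a dichotomy modeled on that of Bourgain and Guth \cite{BG} in Fourier restriction theory.

\medskip
Our notation is as follows.
\begin{itemize}
\item $\av\cdot$ is the expectation, $\nabla_iu=u(\cdot+\ee_i)-u$, $\nabla_i^*u=u-u(\cdot-\ee_i)$ and $\Lc=-\nabla^*\cdot A\nabla$.
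\item The letters $r,s,\ell,m,R,N$ denote elements of $\{1,2,4,\dots\}$, and sums over them are dyadic. The letter $h$ denotes the inverse of such a number.
\item Lattice points are measured in the maximum norm, and $B_t=\{x\in\Z^d:|x|<t\}$. We set $\|f\|_{t,z}^2=t^{-d}\sum_{z+B_t}|f|^2$, $\|f\|_t=\|f\|_{t,0}$ and $F[\zeta]=\sum_x\zeta(x)F(x)$.
\item $\chi_r(x)=r^{-d}\prod_i(1-|x_i|/r)_+$ and $(f)_r=\chi_r*f$, so that $(f)_1=f$. The functions $\Lambda_{r,z}=r^d\chi_r(\cdot-z)$, $z\in r\Z^d$, form a partition of unity.
\item Constants in $\lesssim$ depend only on $d$, $\lambda$ and the numbers $K$ and $\varrho$ below. A subscript indicates further dependence.
\end{itemize}

\section{Main results}

\subsection{General framework}

Throughout, $A$ is a stationary field of diagonal matrices with entries in $[\lambda,1]$, $\lambda>0$.

\begin{defi}
Let $K\ge4$, and let $\alpha,\rho:\{1,2,4,\dots\}\to[0,1]$ be nonincreasing, with $\alpha(1)=1$. We call $A$ \emph{$(\alpha,\rho)$-mixing} if for all $r$, all $|y|\ge Kr$, and all bounded measurable functions $f$ of $A|_{B_r}$ and $g$ of $A|_{y+B_r}$,
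\begin{equation}\label{mix}
|\cov[f;g]|\le\alpha(r)\sup|f|\sup|g|+\rho(r)\av{f^2}^{1/2}\av{g^2}^{1/2}.
\end{equation}
\end{defi}

The case $\rho=0$ is that of the introduction. Allowing two terms, in the spirit of \cite{BP}, also covers maximal correlation mixing under Ibragimov's condition $\sum_r\rho(r)<\infty$ \cite{Ib75}. For i.i.d.\ conductances one may take $\alpha=1_{\{r=1\}}$ and $\rho=0$.

The following facts are standard consequences of the maximum principle and the Lax--Milgram theorem; see \cite{Ku}.

\begin{lemma}[Correctors]\label{basic}
For $T<\infty$, (\ref{corr}) has a unique bounded solution, and it is stationary. It minimizes $\av{T^{-1}\psi^2+(\xi+\nabla\psi)\cdot A(\xi+\nabla\psi)}$ among square integrable stationary $\psi$. The minimum is $\xi\cdot\bar A_T\xi$, where $\bar A_T\xi=\av{A(\xi+\nabla\phi_T)}$. The matrix $\bar A_T$ is symmetric and $\lambda\le\bar A_T\le1$.

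As $T\uparrow\infty$, $(T^{-1/2}\phi_T,\nabla\phi_T)\to(0,\nabla\phi_\infty)$ in mean square. Here $\nabla\phi_\infty$ is the unique mean square limit of gradients of stationary fields with $\nabla^*\cdot A(\xi+\nabla\phi_\infty)=0$. In particular $\av{|\E_T-\E_\infty|}\to0$, where $\E_\infty=(\xi+\nabla\phi_\infty)\cdot A(\xi+\nabla\phi_\infty)$.
\end{lemma}

\subsection{Statement of the main results}

\begin{theo}\label{main}
Let $d\ge2$ and let $A$ be $(\alpha,\rho)$-mixing with $\varrho:=\sum_r\rho(r)<\infty$. There is $\kappa\in[1,2)$, depending only on $d$ and $\lambda$, such that for all $|\xi|=1$, $L\ge1$, $T\in[1,\infty]$ and all $\eta$ with $\supp\eta\subset B_L$ and $|\eta|\le L^{-d}$,
\begin{equation}\label{est}
\var\Big[\sum\eta\E_T\Big]\lesssim\Sigma:=\sum_{r\le L}(r/L)^d\alpha(r)+\sum_{L<r\le\sqrt T}(r/L)^\kappa\alpha(r).
\end{equation}
The constant depends only on $d,\lambda,K,\varrho$.
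\end{theo}

\begin{corollary}\label{cor}
Under the same assumptions, for all $T\in[1,\infty]$ and all finitely supported $\eta$,
\[
\var\Big[\sum\eta\E_T\Big]\lesssim\Big(\sum_rr^d\alpha(r)\Big)\sum_x\eta(x)^2.
\]
\end{corollary}

For the converse, call $\eta$ an \emph{averaging function} on scale $L$ if $\supp\eta\subset B_L$, $0\le\eta\le L^{-d}$ and $\sum\eta=1$.

\begin{theo}[Optimality]\label{opt}
Let $d\ge2$ and $K=4$.
\begin{enumerate}
\item[(i)] For all $\lambda\in(0,1)$ and $\alpha$ there is an $(\alpha,0)$-mixing field such that for all $|\xi|=1$, $L\ge1$, $T\in[1,\infty]$ and all averaging functions on scale $L$,
\[
\var\Big[\sum\eta\E_T\Big]\ge c(d,\lambda)\sum_{r\le L}(r/L)^d\big(\alpha(r)-\alpha(2r)\big).
\]
\item[(ii)] For all $\lambda\in(0,1)$ and $\rho$, summable or not, there is a $(1_{\{r=1\}},\rho)$-mixing field for which the same variances are at least $c(d,\lambda)L^{-d}\sum_{r\le L}\rho(r)$.
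\item[(iii)] For every $\beta\in(0,2)$ there are $\lambda>0$, $|\xi|=1$ and an $(r^{-\beta},0)$-mixing field such that $\var[\sum\eta\E_\infty]=\infty$ for all averaging functions.
\end{enumerate}
\end{theo}

Applying (i) to $\alpha1_{\{r\le L\}}$ and summing by parts shows that the first sum in (\ref{est}) is attained for every $\alpha$ and $L$. If $\sum_rr^d\alpha(r)=\infty$, applying (i) to $\min\{\alpha(r),1/r\}$ gives a single law with $L^d\var[\sum\eta\E_T]\to\infty$. Together with (ii), this shows that neither summability condition in Corollary~\ref{cor} can be weakened. Theorem~\ref{opt} is proved in the Appendix.

\subsection{Structure of the proof and auxiliary results}

Until the Appendix we assume that $\varrho<\infty$. By Lemma~\ref{basic} and Fatou's lemma we may assume that $T<\infty$. Since $\alpha$ is monotone, we may also assume that $L$ is a power of two. We fix
\[
\sigma=\frac1{d+2},\qquad\theta=\frac\sigma{2d+3},\qquad p=2+\theta,\qquad p'=\frac p{p-1}=\frac p{1+\theta},
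\]
\[
\Phi(t)=\min\{|t|^p,|t|^2\},\qquad\Psi(t)=|t|^{p'}+|t|^2.
\]
Both functions are doubling. Moreover $\Phi(t)$ and $\Phi(\sqrt t)$ are comparable to convex functions, so they satisfy Jensen's inequality up to a constant. Young's inequality, used separately for $|a|\le1$ and $|a|>1$, gives
\begin{equation}\label{young}
|ab|\le\e\Phi(a)+C_\e\Psi(b).
\end{equation}
We use two classes of test functions,
\[
\Tc_r^0=\{\zeta:\supp\zeta\subset B_r,\ |\zeta|\le r^{-d}\},\qquad\Tc_r^1=\{\zeta\in\Tc_r^0:|\nabla_i\zeta|\le r^{-d-1}\text{ for all }i\}.
\]
Both contain $\chi_r$. In either class, if $\zeta\in\Tc_R$ and $r\le R$, then
\begin{equation}\label{split}
\zeta\Lambda_{r,z}=2(r/R)^d\zeta_z(\cdot-z)\quad\text{with }\zeta_z\in\Tc_r,
\end{equation}
and $O((R/r)^d)$ of these functions are nonzero.

The first lemma replaces the spectral gap estimate. It does not involve the equation.

\begin{lemma}[Variance estimate for almost local fields]\label{var}
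Let $F$ be a centered, square integrable stationary field, let $\Tc$ be one of the two classes, and let $s\le N$. Assume that for all $s\le r\le N$ and $\zeta\in\Tc_r$ there is a function $X$ of $A|_{B_{64r}}$ with
\[
|X|\lesssim1,\qquad\av{\Psi(F[\zeta]-X)}\le e(r).
\]
Then $V(r)=\sup_{\zeta\in\Tc_r}\av{|F[\zeta]|^2}$ and $U(r)=\sup_{\zeta\in\Tc_r}\av{\Phi(F[\zeta])}$ satisfy
\[
\max_{s\le r\le N}r^dV(r)+\sum_{s\le r\le N}r^dU(r)\lesssim s^d+\sum_{s\le r\le N}r^d\big(\alpha(r)+e(r)\big).
\]
\end{lemma}

We now drop $T$ from the notation, write $\phi_i$ for the approximate corrector in direction $\ee_i$, and set $\phi=(\phi_1,\dots,\phi_d)$. Let $Du=(T^{-1/2}u,\nabla u)$, with adjoint $D^*(G_0,G')=T^{-1/2}G_0-\nabla^*\cdot G'$. The centered flux and the commutator are
\[
q_i=A(\ee_i+\nabla\phi_i)-\bar A\ee_i,\qquad\Xi_i=(A-\bar A)(\ee_i+\nabla\phi_i)=q_i-\bar A\nabla\phi_i.
\]
With $Q_i=(T^{-1/2}\phi_i,q_i)$, equation (\ref{corr}) reads $D^*Q_i=0$. We measure fluctuations on scale $r$ by
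\[
\wk f_r^2=\sum_{\ell\le r}(\ell/r)^{d+1}\|(f)_\ell\|_{4r}^2,\qquad W_r^2=r^{-d-1}+\wk{D\phi}_r^2+\wk q_r^2.
\]
The term $r^{-d-1}$ keeps intermediate scales above the lattice spacing: $h\ge W_r^\sigma$ implies $h^2r\ge1$. Let $\Hc_r$ be the space of functions $w$ with $T^{-1}w+\Lc w=0$ in $B_{3r}$.

\begin{lemma}[Localization]\label{loc}
We have $\|D\phi\|_{3r}\lesssim1+W_r$ and $W_r\lesssim1+\|D\phi\|_{5r}$. For each $r$ there are functions $\psi_i$, depending only on $A|_{B_{5r}}$, such that
\[
w_i:=\phi_i-\psi_i\in\Hc_r,\qquad\|D\psi_i\|_{3r}\lesssim1,\qquad\|Dw_i\|_{3r}\lesssim W_r.
\]
\end{lemma}

The error $W_r$ is as large as the fluctuations themselves. For the commutator one gains the factor
\[
S_r=\sup\Big\{\Big|\sum\zeta(A-\bar A)\nabla w\Big|:\zeta\in\Tc_r^1,\ w\in\Hc_r,\ \|Dw\|_{3r}\le1\Big\},
\]
which is a function of $A|_{B_{4r}}$. Indeed, for $\zeta\in\Tc^1_r$ and $X=\sum\zeta(A-\bar A)(\ee_i+\nabla\psi_i)$,
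\begin{equation}\label{comm}
|X|\lesssim1,\qquad|\Xi_i[\zeta]-X|\lesssim S_rW_r.
\end{equation}
We write $S_r(x)$ and $W_r(x)$ for the translates of these quantities to the point $x$. The next two lemmas show that $S_r$ is small when $W_r$ is.

\begin{lemma}[Div-curl estimate]\label{divcurl}
For $\zeta\in\Tc_r^1$, $\ell'\le\ell\le r$, and all $v:\Z^d\to\R$ and $G:\Z^d\to\R^{1+d}$,
\[
\Big|\sum\zeta\,Dv\cdot G\Big|\lesssim\|Dv\|_{3r}\Big(\Big(\frac\ell r+\frac{\ell'}\ell\Big)\|G\|_{3r}+\ell\|D^*G\|_r\Big)+\|(Dv)_\ell\|_r\|(G)_{\ell'}\|_r.
\]
\end{lemma}

\begin{lemma}\label{S}
For $w\in\Hc_r$ we have $\|Dw\|_r\lesssim(\sqrt T/r)\|Dw\|_{3r}$. Moreover
\[
S_r\lesssim\min\{1,\sqrt T/r,W_r^\sigma\},\qquad S_r^2\lesssim(s/r)^2+\sum_y\chi_{2r}(y)S_s(y)^2\quad\text{for }s<r.
\]
\end{lemma}

To close the estimate, we recover $W_r$ from averages of the commutator.

\begin{lemma}\label{CZ}
For all finitely supported $\zeta$, $\av{\Phi(D\phi_i[\zeta])}+\av{\Phi(q_i[\zeta])}\lesssim\av{\Phi(\Xi_i[\zeta])}$.
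\end{lemma}

This leaves the cubes on which $S_r$ is not small. One good scale is enough to show that they are as rare as the mixing rate suggests.

\begin{lemma}[Initial scale]\label{init}
For every $\e>0$ there is $\delta>0$, depending only on $\e,d,\lambda,K$, such that $\alpha(r_0)+\rho(r_0)\le\delta$ implies $\av{S_r^2}\le\e$ for some $r\lesssim_\e r_0$.
\end{lemma}

\begin{prop}\label{bad}
For all $\e>0$ and $N$, $\ \sum_{r\le N}r^d\,\Pb[S_r>\e]\lesssim_\e\sum_{r\le N}r^d\alpha(r)$.
\end{prop}

Inside an atypical cube the energy may concentrate. Nash's theory limits this effect and provides the exponent $\kappa$.

\begin{lemma}\label{nash}
We have $|\phi|\lesssim\sqrt T$, and $\|D\phi\|_R\lesssim1$ for $R\ge\sqrt T$. There is $\kappa=\kappa(d,\lambda)\in[1,2)$ such that if $R\le\sqrt T$ and $\|D\phi\|_{R'}\le C_0$ for all $R'>R$, then $\|D\phi\|_s^2\lesssim_{C_0}(R/s)^\kappa$ for all $s\le R$.
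\end{lemma}

In particular, $D\phi$ is bounded for fixed $T$, so all the terms absorbed below are finite. These results combine to the main intermediate estimate.

\begin{prop}\label{W}
With $\Sigma$ as in (\ref{est}), $\ \sum_{r\le8L}(r/L)^d\av{\Phi(W_r)+W_r^41_{\{W_r>1\}}}\lesssim\Sigma$.
\end{prop}

To pass to the energy density and to rough weights, we apply Lemma~\ref{var} once more, in the class $\Tc^0$. The gain then comes from a two-scale expansion.

\begin{lemma}[Two-scale expansion]\label{two}
Let $h\le2^{-6}$, $W_r^\sigma\le h^{2d+3}$ and $s=hr<\sqrt T$. Then $T^{-1/2}\|\phi\|_r\lesssim h^{2d+2}$. For all $w\in\Hc_r$ and all vector fields $g$ supported in $B_{r/8}$,
\[
r^{-d}\Big|\sum g\cdot\nabla w\Big|\lesssim\|Dw\|_{3r}\Big(h\|g\|_r+h^{-d/2}\sum_{z\in s\Z^d}\sum_{k=1}^d\Big|r^{-d}\sum\Lambda_{s,z}\,g\cdot(\ee_k+\nabla\phi_k)\Big|\Big).
\]
\end{lemma}

The propositions and Theorem~\ref{main} are proved in Section~\ref{sec3}. The deterministic Lemmas \ref{loc}--\ref{S}, \ref{nash} and \ref{two} are proved in Section~\ref{sec4}, and the remaining lemmas in Section~\ref{sec5}.

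\section{Proofs of the main results}\label{sec3}

\subsection{Proof of Proposition \ref{bad}}

Let $I=\sum_{r\le N}r^d\alpha(r)\ge1$. Take $\delta$ from Lemma~\ref{init} with $c\e^2$ in place of $\e$, where $c$ is a small constant. Let $r_0\le\infty$ be the first scale with $\alpha(r_0)+\rho(r_0)\le\delta$, and let $r_1=\min\{r_0,N\}$. If $r_1>1$, then either $\alpha(r_1/2)>\delta/2$, or $\rho(r_1/2)>\delta/2$ and hence $\log_2r_1\le2\varrho/\delta$. In all cases $r_1^d\lesssim_\e I$. This proves the claim if $r_0>N$.

Otherwise choose $s\lesssim_\e r_0$ with $\av{S_s^2}\le c\e^2$. The scales $r\le C_\e s$ contribute $\lesssim_\e r_0^d\lesssim_\e I$. For larger $r$, Lemma~\ref{S} shows that $S_r>\e$ implies $F[\chi_{2r}]\gtrsim\e^2$, where $F(y)=S_s(y)^2-\av{S_s^2}$. For $r\ge s$ and $\zeta\in\Tc_r^1$, the variable $F[\zeta]$ is bounded and depends only on $A|_{B_{5r}}$. So Lemma~\ref{var} applies with $e=0$, and Chebyshev's inequality gives
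\[
\sum_{C_\e s<r\le N}r^d\,\Pb[S_r>\e]\lesssim_\e\sum_{s\le r\le2N}r^dU(r)\lesssim s^d+I\lesssim_\e I.
\]

\subsection{Proof of Proposition \ref{W}}

Let $N_0$ be the smallest power of two with $N_0\ge\max\{8L,\sqrt T\}$, and set
\[
\mu(r)=\av{\Phi(W_r)},\qquad\pi(r)=\min\{(r/L)^d,(r/L)^\kappa\}1_{\{r\le N_0\}}.
\]
Since $\alpha$ is monotone, $\sum\pi\alpha\lesssim\Sigma$.

\step1 Proof of
\begin{equation}\label{s1}
\sum_r\pi(r)\mu(r)\lesssim\Sigma+\sum_r\pi(r)\av{S_r^{1/2}\Phi(W_r)}.
\end{equation}
We first note that $\Psi(S_rW_r)\lesssim S_r^{1/2}\Phi(W_r)$. For $W_r>1$ this follows from $S_r\lesssim1$. For $W_r\le1$, Lemma~\ref{S} and $2\theta\le\sigma$ give $S_rW_r\lesssim S_r^{1/2}W_r^{1+\theta}$, and we use $(1+\theta)p'=p$.

By (\ref{comm}), Lemma~\ref{var} therefore applies to $F=\Xi$ in the class $\Tc^1$, with $s=1$ and $e(r)=C\av{S_r^{1/2}\Phi(W_r)}$. On the other hand, Jensen's inequality for $\Phi(\sqrt t)$, stationarity and Lemma~\ref{CZ} give
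\[
\mu(r)\lesssim r^{-d-1}+\sum_{\ell\le r}(\ell/r)^{d+1}U(\ell).
\]
Hence, for every $N$,
\[
\sum_{r\le N}r^d\mu(r)\lesssim1+\sum_{r\le N}r^dU(r)\lesssim\sum_{r\le N}r^d\big(\alpha(r)+e(r)\big).
\]
As $r^{-d}\pi(r)$ is nonincreasing, $\pi$ is a nonnegative combination of the weights $r^d1_{\{r\le N\}}$, and (\ref{s1}) follows. For the same reason, Proposition~\ref{bad} gives
\begin{equation}\label{s1b}
\sum_r\pi(r)\Pb[S_r>\e]\lesssim_\e\Sigma.
\end{equation}

\step2 Large values of $W_r$.

Let $R_*(x)$ be the largest $R$ with $\|D\phi\|_{R,x}>C_0$, and $0$ if there is none. Write $R_*=R_*(0)$. By Lemmas \ref{loc} and \ref{nash} we can fix $C_0\lesssim1$ so large that $R_*<\sqrt T$, and that $W_R>1$ whenever $\|D\phi\|_{R,x}>C_0$ for some $x\in B_R$. The same lemmas give
\begin{equation}\label{s2a}
W_r^2\lesssim1+\|D\phi\|_{8r}^2\lesssim1+(R_*/r)^\kappa.
\end{equation}
Let $R\ge8r$ and suppose that $R_*(x)=R$ for some $x\in B_R$. Then $W_R>1$, and
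\[
R^{-d}\sum_{y\in B_R}W_r(y)^2\lesssim1+\|D\phi\|_{2R}^2\lesssim1+\|D\phi\|_{4R,x}^2\lesssim1.
\]
By stationarity we conclude that for $R\ge8r$,
\begin{equation}\label{s2b}
\av{W_r^21_{\{R_*=R\}}}=\Big\langle|B_R|^{-1}\sum_{y\in B_R}W_r(y)^21_{\{R_*(y)=R\}}\Big\rangle\lesssim\Pb[W_R>1]\le\mu(R).
\end{equation}

\step3 Proof of $\sum\pi\mu\lesssim\Sigma$.

Let $m\ge8$. We distinguish the events $\{S_r\le\e\}$, $\{S_r>\e,\ R_*<mr\}$ and $\{R_*\ge mr\}$. By (\ref{s2a}) and (\ref{s2b}),
\[
\av{S_r^{1/2}\Phi(W_r)}\lesssim\e^{1/2}\mu(r)+m^2\Pb[S_r>\e]+\sum_{mr\le R<\sqrt T}\mu(R).
\]
We have $\pi(r)\le(r/R)^\kappa\pi(R)$ for $r\le R\le N_0$. So (\ref{s1}) and (\ref{s1b}) yield
\[
\sum\pi\mu\lesssim(\e^{1/2}+m^{-\kappa})\sum\pi\mu+C_\e m^2\Sigma.
\]
The first term is absorbed for $\e$ small and $m$ large.

\step4 Conclusion.

By (\ref{s2a}) and (\ref{s2b}),
\[
\av{W_r^41_{\{W_r>1\}}}\lesssim\mu(r)+\sum_{8r\le R<\sqrt T}(R/r)^\kappa\mu(R).
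\]
Since $\kappa<d$, we have $\sum_{r\le\min\{8L,R\}}(r/L)^d(R/r)^\kappa\lesssim\pi(R)$ for $R\le N_0$. Also $(r/L)^d\lesssim\pi(r)$ for $r\le8L$. The proposition thus follows from Step 3.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Define the centered stationary fields
\[
\Theta_{ij}=T^{-1}\phi_i\phi_j+(\ee_i+\nabla\phi_i)\cdot A(\ee_j+\nabla\phi_j)-\bar A\ee_i\cdot\nabla\phi_j-\bar A\ee_j\cdot\nabla\phi_i-\bar A_{ij}.
\]
They satisfy
\begin{align}
\E_T-\av{\E_T}&=\sum_{i,j}\xi_i\xi_j\big(\Theta_{ij}+2\bar A\ee_i\cdot\nabla\phi_j\big),\label{id1}\\
q_j\cdot(\ee_k+\nabla\phi_k)&=\Theta_{kj}+\bar A\ee_k\cdot\nabla\phi_j-T^{-1}\phi_k\phi_j.\label{id2}
\end{align}
Let $F=(\Xi,\Theta)$, and let $U$ and $V$ refer to $F$ and the class $\Tc^0$.

\step1 Localization of $F$.

Fix $8\le r\le8L$ and $\zeta\in\Tc^0_{r/8}$. Let $X$ be obtained from $F[\zeta]$ by replacing $\phi$ with the functions $\psi$ of Lemma~\ref{loc}. Then $|X|\lesssim1$, and $X$ depends only on $A|_{B_{5r}}$. The components of $Y=F[\zeta]-X$ are
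\begin{equation}\label{Y}
\sum\zeta(A-\bar A)\nabla w_j\qquad\text{and}\qquad\sum\zeta(Dw_i\cdot Q_j+Dw_j\cdot Q_i)+O(W_r^2).
\end{equation}
In particular $|Y|\lesssim W_r+W_r^2$. We claim that
\begin{equation}\label{gain}
|Y|\lesssim W_r\min\{1,W_r+M\}^\theta\quad\text{if }W_r\le1,
\end{equation}
where
\[
M=\sum_{s\le r}(s/r)^{d+1}\sum_{z\in s\Z^d}\big|(F,\nabla\phi)[\zeta\Lambda_{s,z}]\big|.
\]
Let $h$ be minimal with $h\ge\min\{1,W_r+M\}^\theta$. We must show that $|Y|\lesssim hW_r$, and we may assume $h\le2^{-6}$. Then $W_r+M\le h^{1/\theta}$, so $W_r^\sigma\le h^{2d+3}$ and $W_r^2\le hW_r$. If $hr\ge\sqrt T$, Lemma~\ref{S} gives $\|Dw_i\|_r\lesssim hW_r$, and we are done.

Otherwise Lemma~\ref{two} applies. Its first assertion bounds the terms $T^{-1}\sum\zeta w_i\phi_j$ in (\ref{Y}) by $ChW_r$. For the other terms we take $g=r^d\zeta(A-\bar A)\ee_n$ and $g=r^d\zeta q_j$, for which $\|g\|_r\lesssim1$. In the first case $g\cdot(\ee_k+\nabla\phi_k)=r^d\zeta\,\Xi_k\cdot\ee_n$, and in the second we use (\ref{id2}). We obtain
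\[
|Y|\lesssim W_r\big(h+h^{-d/2}(h^{-d-1}M+T^{-1}\|\phi\|_r^2)\big)\lesssim hW_r,
\]
which proves (\ref{gain}).

\step2 Proof of (\ref{est}).

Each $\zeta\Lambda_{s,z}$ belongs to $\Tc^0_{r/8}$, and the nonzero terms of $M$ have total weight $O(1)$. So Jensen's inequality and Lemma~\ref{CZ} give $\av{\Phi(M)}\lesssim U(r/8)$. If $W_r\le1$, then (\ref{gain}), $\theta p'=p-p'$ and Young's inequality give $\Psi(Y)\lesssim\e\Phi(M)+C_\e\Phi(W_r)$. If $W_r>1$, then $\Psi(Y)\lesssim W_r^4$. Thus Lemma~\ref{var} applies with $s=1$, $N=L$ and
\[
e(r/8)=C\e\,U(r/8)+C_\e\av{\Phi(W_r)+W_r^41_{\{W_r>1\}}}.
\]
We absorb the first term for $\e$ small and use Proposition~\ref{W}. This gives $V(L)\lesssim\Sigma$. The proof of Lemma~\ref{CZ} also shows that $\av{|\nabla\phi[\eta]|^2}\lesssim\av{|\Xi[\eta]|^2}$. Now (\ref{est}) follows from (\ref{id1}).

\step3 Proof of Corollary \ref{cor}.

Assume that $I=\sum_rr^d\alpha(r)<\infty$. Since $\kappa<d$, we have $\Sigma\le IL^{-d}$. The case $L=1$ shows that $\E_T$ is square integrable. Apply (\ref{est}) to the real and imaginary parts of $L^{-d}e^{ik\cdot x}1_{B_L}(x)$. It shows that the Fej\'er means of the spectral measure of $\E_T-\av{\E_T}$ are bounded by $CI$, uniformly in $k$ and $L$. So this measure has a density bounded by $CI$, and Plancherel's identity gives the claim.

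\section{Proofs of the deterministic estimates}\label{sec4}

We use Poincar\'e's inequality on cubes and the elementary bound
\begin{equation}\label{moll}
\sum_{B_t}|f-(f)_\ell|^2\lesssim\ell^2\sum_{B_{t+\ell}}|\nabla f|^2.
\end{equation}
We also use Caccioppoli's inequality. If $\nu\ge0$, $b\ge2$ and $\nu u-\nabla^*\cdot A(\xi+\nabla u)=f$ in $B_{t+b}$, with $\xi\in\R^d$ arbitrary, then for all $c\in\R$,
\begin{equation}\label{cacc}
\sum_{B_t}(\nu u^2+|\nabla u|^2)\lesssim\sum_{B_{t+b}}\big(b^{-2}(u-c)^2+\nu c^2+|\xi|^2+b^2f^2\big).
\end{equation}
As usual, it follows by testing with $u-c$ times the square of a cut-off function.

\subsection{Proof of Lemma \ref{loc}}

\step1 If $T^{-1}u-\nabla^*\cdot A(\xi+\nabla u)=0$ in $B_{4r}$, then
\begin{equation}\label{ws}
\|Du\|_{3r}\lesssim|\xi|+\wk{Du}_r.
\end{equation}
Let $t_n=(4-2^{-n})r$, $b_n=2^{-n-2}r$ and $g_n^2=r^{-d}\sum_{B_{t_n}}|Du|^2$. Fix a small $\e>0$. If $\e b_n\ge1$, choose $\ell\in(\e b_n/2,\e b_n]$ and let $c$ be the average of $(u)_\ell$ on $B_{4r}$. Then (\ref{cacc}) with $b=b_n$, (\ref{moll}) and Poincar\'e's inequality give
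\[
g_n\lesssim\frac\ell{b_n}g_{n+1}+\frac r{b_n}\|(Du)_\ell\|_{4r}+|\xi|\lesssim\e g_{n+1}+C_\e2^{n(d+3)/2}\big(\wk{Du}_r+|\xi|\big).
\]
If $\e b_n<1$, the resulting bound on $g_n$ still holds, because the term $\ell=1$ of the weak norm gives $g_n\lesssim r^{(d+1)/2}\wk{Du}_r$. We choose $\e$ so that the coefficient of $g_{n+1}$ is at most $2^{-d-3}$. Since $(g_n)$ is bounded, iteration yields (\ref{ws}).

\step2 Conclusion.

The first assertion follows from (\ref{ws}) and $\wk f_r\lesssim\|f\|_{5r}$. Consider the finite-dimensional affine space of functions that vanish outside $B_{6r}$ and solve (\ref{corr}), with $\xi=\ee_i$, in $B_{4r}$. Let $\psi_i$ be the minimizer of $\wk{D\psi}_r$ in this space with least $l^2$ norm. It is a measurable function of $A|_{B_{5r}}$.

One competitor is $\phi_i1_{B_{6r}}$. Another is the solution that vanishes outside $B_{4r}$, for which $\sum|D\psi|^2\lesssim r^d$. Hence $\wk{D\psi_i}_r\lesssim\min\{1,W_r\}$. It remains to apply (\ref{ws}) to $\psi_i$ and, with $\xi=0$, to $w_i$.

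\subsection{Proof of Lemma \ref{divcurl}}

Let $f=v-(v)_\ell$. The discrete Leibniz rule gives
\[
\sum\zeta\,Df\cdot G=\sum\zeta fD^*G-\sum_{i=1}^d\sum f(\cdot+\ee_i)\,\nabla_i\zeta\,G_i.
\]
By (\ref{moll}) this is $\lesssim\ell\|\nabla v\|_{3r}(\|D^*G\|_r+r^{-1}\|G\|_{3r})$. Next, with $g=\zeta(Dv)_\ell$,
\[
\sum g\cdot G=\sum g\cdot(G)_{\ell'}+\sum(g-(g)_{\ell'})\cdot G.
\]
The first term is bounded by $\|(Dv)_\ell\|_r\|(G)_{\ell'}\|_r$. Since $\sum|\nabla\chi_\ell|\lesssim1/\ell$, we have $\|\nabla g\|_{l^2}\lesssim\ell^{-1}r^{-d/2}\|Dv\|_{3r}$. So the second term is $\lesssim(\ell'/\ell)\|Dv\|_{3r}\|G\|_{3r}$, again by (\ref{moll}).

\subsection{Proof of Lemma \ref{S}}

Let $w\in\Hc_r$ with $\|Dw\|_{3r}\le1$, and let $\zeta\in\Tc^1_r$. By (\ref{cacc}), $\|Dw\|_r\lesssim r^{-1}\|w\|_{3r}\le\sqrt T/r$. Thus $S_r\lesssim\min\{1,\sqrt T/r\}$.

Assume that $W_r\le1$ and let $h$ be minimal with $h\ge W_r^\sigma$. The field $G=(T^{-1/2}w,A\nabla w)$ satisfies $D^*G=0$ in $B_{3r}$, and
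\[
\ee_i\cdot(A-\bar A)\nabla w=Dw\cdot Q_i-D\phi_i\cdot G.
\]
We apply Lemma~\ref{divcurl} to both products, with $\ell=hr$ and $\ell'=h^2r$. We have $\|D\phi\|_{3r}+\|Q\|_{3r}\lesssim1$ by Lemma~\ref{loc}, and $\|(D\phi)_\ell\|_r+\|(Q)_{\ell'}\|_r\lesssim h^{-d-1}W_r\le h$. Hence $S_r\lesssim h\lesssim W_r^\sigma$.

Finally, let $s<r$ and $H=(A-\bar A)\nabla w$. Since $|\zeta-(\zeta)_s|\lesssim sr^{-d-1}1_{B_{2r}}$, we have $H[\zeta]=\sum\zeta(H)_s+O(s/r)$. For $y\in B_r$ we have $y+B_{3s}\subset B_{3r}$, so $|(H)_s(y)|\le S_s(y)\|Dw\|_{3s,y}$. The last assertion follows from the Cauchy--Schwarz inequality and $\chi_{2r}\gtrsim r^{-d}$ on $B_r$.

\subsection{Proof of Lemma \ref{nash}}

Let $p_t(x,y)$ be the kernel of $P_t=e^{-t\Lc}$. We use the discrete Nash--Aronson estimates \cite[Section 1]{SZ}; see also \cite{De}. There are $c>0$ and $\gamma\in(0,1]$, depending only on $d$ and $\lambda$, such that for all $t>0$,
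\[
p_t(x,y)\lesssim(1+t)^{-d/2}e^{-c|x-y|/\sqrt{1+t}},\qquad\sum_y|p_t(x,y)-p_t(x',y)|\lesssim\big(|x-x'|/\sqrt t\big)^\gamma.
\]
The formula $\phi_i(x)=T^{-1}\int_0^\infty e^{-t/T}\sum_yp_t(x,y)(y_i-x_i)\,dt$ gives $|\phi|\lesssim\sqrt T$. Then (\ref{cacc}) with $c=0$ gives $\|D\phi\|_R\lesssim1$ for $R\ge\sqrt T$.

For the last assertion, let $u$ be $x_i+\phi_i$ minus its average on $B_R$. Poincar\'e's inequality and a telescoping sum give $\|u\|_{R'}\lesssim_{C_0}R'$ for $R'\ge R$. Hence $P_{R^2}(u^2)\lesssim_{C_0}R^2$ on $B_{3R}$. Moreover $|\Lc u|=T^{-1}|\phi_i|\lesssim1/R$. We write
\[
u=P_{R^2}u+\int_0^{R^2}P_t\Lc u\,dt
\]
and use the Cauchy--Schwarz inequality for the first term. For $x,x'\in B_{3s}$ this gives
\[
|u(x)-u(x')|\lesssim_{C_0}R(s/R)^{\gamma/2}+R^{-1}\int_0^{R^2}(s/\sqrt t)^\gamma dt\lesssim R(s/R)^{\gamma/2}.
\]
The oscillation of $\phi_i$ on $B_{3s}$ obeys the same bound. Now (\ref{cacc}) with $c=\phi_i(0)$ proves the claim with $\kappa=2-\gamma$.

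\subsection{Proof of Lemma \ref{two}}

Normalize $\|Dw\|_{3r}=1$. We only consider those $z\in s\Z^d$ for which $z+B_s$ meets $B_{r/8}$. They satisfy $z+B_{3s}\subset B_{r/4}$.

\step1 Estimates on $\phi$.

Let $h_0=h^{2d+3}$, so that $W_r\le h_0^{d+2}$, and let $c$ be the average of $(\phi)_{h_0r}$ on $B_r$. By (\ref{moll}), Poincar\'e's inequality and Lemma~\ref{loc},
\[
r^{-1}\|\phi-c\|_r+T^{-1/2}|c|\lesssim h_0+h_0^{-(d+1)/2}W_r\lesssim h_0.
\]
As $r/\sqrt T\le1/h$, this gives $T^{-1/2}\|\phi\|_r\lesssim h^{2d+2}$. It also gives
\begin{equation}\label{flat}
s^{-1}\|\phi-c\|_{2s,z}+sT^{-1}\|\phi\|_{2s,z}\lesssim h^{-d/2}h^{2d+2}\le h.
\end{equation}

\step2 A regular approximation of $w$.

By Lemma~\ref{S}, $\|\Lc w\|_r\le T^{-1/2}\|Dw\|_r\lesssim1/r$. Let $\ell=h^2r$, $H=(A-\bar A)\nabla w$ and $\bar\Lc=-\nabla^*\cdot\bar A\nabla$, so that $\bar\Lc w=\Lc w+\nabla^*\cdot H$. For $x\in B_{3r/4}$ we have $h^{2d+2}\chi_\ell(\cdot-x)\in\Tc^1_r$. Hence $|(H)_\ell(x)|\le h^{-2d-2}S_r\lesssim h$. The solution $v\in l^2$ of
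\[
r^{-2}v+\bar\Lc v=\nabla^*\cdot\big(1_{B_{3r/4}}(H)_\ell\big)
\]
therefore satisfies $r^{-1}\|v\|_r+\|\nabla v\|_r\lesssim h$. The function $\bar w=(w)_\ell-v$ solves $\bar\Lc\bar w=(\Lc w)_\ell+r^{-2}v$ in $B_{r/2}$. The interior $H^2$ estimate for constant coefficients gives
\[
\|\nabla\nabla\bar w\|_{r/4}\lesssim\|\bar\Lc\bar w\|_{r/2}+r^{-1}\|\nabla\bar w\|_r\lesssim1/r.
\]

\step3 Conclusion.

Let $\xi_z$ be the average of $\nabla\bar w$ on $z+B_{2s}$, so that $h^d\sum_z|\xi_z|^2\lesssim1$. The function $u_z=w-\xi_z\cdot(x+\phi)$ solves $\Lc u_z=\Lc w+T^{-1}\xi_z\cdot\phi$. We apply (\ref{cacc}) with $\nu=0$ and write $w=(w-(w)_\ell)+v+\bar w$. By (\ref{moll}), Poincar\'e's inequality and (\ref{flat}),
\[
\|\nabla u_z\|_{s,z}\lesssim h\|\nabla w\|_{3s,z}+\|\nabla v\|_{2s,z}+s\|\nabla\nabla\bar w\|_{2s,z}+s\|\Lc w\|_{2s,z}+h|\xi_z|.
\]
Step 2 then gives $h^d\sum_z\|\nabla u_z\|_{s,z}^2\lesssim h^2$. The lemma follows from
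\[
\sum g\cdot\nabla w=\sum_z\sum\Lambda_{s,z}\,g\cdot\nabla u_z+\sum_{z,k}\xi_{z,k}\sum\Lambda_{s,z}\,g\cdot(\ee_k+\nabla\phi_k),
\]
the Cauchy--Schwarz inequality and $|\xi_z|\lesssim h^{-d/2}$.

\section{Proofs of the other auxiliary lemmas}\label{sec5}

\subsection{Proof of Lemma \ref{var}}

We may assume that $F$ is scalar. Write the claim as $V_*+U_*\lesssim I$, and let $K'=64K$. For $z\in\Z^d$ and $\zeta_z\in\Tc_r$, stationarity gives a decomposition
\[
F_z:=F[\zeta_z(\cdot-z)]=X_z+Y_z
\]
with $|X_z|\lesssim1$ and $\av{\Psi(Y_z)}\le e(r)$. In particular $s^dV(s)\lesssim I$. Call $z,z'$ \emph{separated} if $|z-z'|>K'r$. In that case (\ref{mix}) applies to functions of $X_z$ and $X_{z'}$, with coefficients at most $\alpha(r)$ and $\rho(r)$.

\step1 Proof of $V_*\lesssim C_\e I+\e U_*$ for all $\e>0$.

For separated $z,z'$ we write
\[
\av{F_zF_{z'}}=\cov[X_z;X_{z'}]+\av{Y_zF_{z'}}+\av{F_zY_{z'}}-\cov[Y_z;Y_{z'}].
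\]
By (\ref{mix}) and (\ref{young}),
\begin{equation}\label{pair}
|\av{F_zF_{z'}}|\lesssim\alpha(r)+\rho(r)V(r)+\e U(r)+C_\e e(r).
\end{equation}
To reduce the variance to such pairs, we use a Whitney decomposition away from the diagonal. Let
\[
k_r(x,y)=\sum_{z,z'\in r\Z^d,\ |z-z'|\le K'r}\Lambda_{r,z}(x)\Lambda_{r,z'}(y).
\]
It equals $1$ for $|x-y|\le(K'-2)r$ and $0$ for $|x-y|\ge(K'+2)r$. In each variable, $k_{2r}$ is multi-affine on the cells of $r\Z^d$, so it coincides with its interpolant on this grid. Therefore
\[
(k_{2r}-k_r)(x,y)=\sum_{z,z'\in r\Z^d}c_r(z,z')\Lambda_{r,z}(x)\Lambda_{r,z'}(y),\qquad c_r(z,z')=k_{2r}(z,z')-1_{\{|z-z'|\le K'r\}}.
\]
We have $|c_r|\le1$, and $c_r(z,z')=0$ unless $K'r<|z-z'|<(2K'+4)r$.

Let $s\le R\le N$ and $\zeta\in\Tc_R$. On $B_R\times B_R$ we have $1=k_R=k_s+\sum_{s\le r<R}(k_{2r}-k_r)$. We insert this into the double sum $F[\zeta]^2$. Each scale $r$ contributes $O((R/r)^d)$ pairs, so (\ref{split}) and (\ref{pair}) give
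\[
R^dV(R)\lesssim s^dV(s)+\sum_{s\le r<R}r^d\big(\alpha(r)+\rho(r)V(r)+\e U(r)+C_\e e(r)\big).
\]
The claim follows from the discrete Gronwall inequality and $\sum_r\rho(r)=\varrho$.

\step2 Proof of $U_*\lesssim I+V_*$.

Let $s\le r$, $mr\le N$ and $\zeta\in\Tc_{mr}$. By (\ref{split}), $F[\zeta]=2m^{-d}\sum_z(X_z+Y_z)$, with $O(m^d)$ terms. Let $z_*$ maximize $|X_z|$. Only $O(1)$ indices are not separated from $z_*$, and all others satisfy $|X_z|\le|X_zX_{z_*}|^{1/2}$. Hence
\[
\Phi(F[\zeta])\lesssim m^{-dp}\sum_z|X_z|^p+\sum_{z,z'\text{ separated}}|X_zX_{z'}|^{p/2}+\sum_zY_z^2.
\]
Since $X_z$ is bounded, $\av{|X_z|^p}\lesssim\av{\Phi(X_z)}\lesssim U(r)+e(r)$ and $\av{X_z^2}\lesssim\min\{1,V(r)+e(r)\}$. For separated $z,z'$, (\ref{mix}), $p\le4$ and $U\le V$ then give
\[
\av{|X_zX_{z'}|^{p/2}}\lesssim\min\{1,V(r)\}^{p/2}+\alpha(r)+\rho(r)V(r)+e(r).
\]
Using $V(r)\le V_*r^{-d}$, we arrive at
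\[
(mr)^dU(mr)\lesssim m^{-d\theta}r^dU(r)+C_m\Big(r^d\min\{1,V_*r^{-d}\}^{p/2}+\rho(r)V_*+r^d\big(\alpha(r)+e(r)\big)\Big).
\]
Because $p>2$, we have $\sum_rr^d\min\{1,V_*r^{-d}\}^{p/2}\lesssim V_*$. The scales below $ms$ contribute at most $C_mV_*$ to $U_*$. Summing over $r$ thus gives $U_*\lesssim m^{-d\theta}U_*+C_m(I+V_*)$, and we fix $m$ large.

The lemma follows from Steps 1 and 2 with $\e$ small.

\subsection{Proof of Lemma \ref{CZ}}

Equation (\ref{corr}) can be written as $T^{-1}\phi_i-\nabla^*\cdot\bar A\nabla\phi_i=\nabla^*\cdot\Xi_i$. Since $\phi_i$ is bounded, $D\phi_i=\Gamma*\Xi_i$, where $\Gamma$ is the summable kernel with symbol
\[
\hat\Gamma(k)=-\frac{(T^{-1/2},n(k))\otimes\overline{n(k)}}{T^{-1}+\overline{n(k)}\cdot\bar An(k)},\qquad n_j(k)=e^{ik_j}-1.
\]
On $[-\pi,\pi]^d$, its derivatives of order $j$ are bounded by $C_j|k|^{-j}$, uniformly in $T$. By the Mikhlin multiplier theorem on $\Z^d$, convolution with $\Gamma$ is bounded on $l^2$ and $l^p$, uniformly in $T$.

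Let $f$ be a stationary field. We apply these bounds to $f1_{B_R}$, take expectations, divide by $|B_R|$ and let $R\uparrow\infty$. Since $\Gamma$ is summable, this transference argument gives
\[
\av{|\Gamma*f|^2}\lesssim\av{|f|^2},\qquad\av{|\Gamma*f|^p}\lesssim\av{|f|^p}.
\]
Use the first bound for $f1_{\{|f|>1\}}$ and the second for $f1_{\{|f|\le1\}}$. It follows that $\av{\Phi(\Gamma*f)}\lesssim\av{\Phi(f)}$. We conclude by taking $f(x)=\Xi_i[\zeta(\cdot-x)]$ and recalling that $q_i=\Xi_i+\bar A\nabla\phi_i$.

\subsection{Proof of Lemma \ref{init}}

Let $m$ be large and $J=m^8$. If $\sqrt T\le2^Jm^4r_0$, then Lemma~\ref{S} gives $S_r\lesssim1/m$ for $r=2^Jm^5r_0$. So we assume that $\sqrt T>2^Jm^4r_0$.

\step1 Choice of an auxiliary corrector.

Testing the variational problem for $4\tau$ with $\phi_\tau$ gives $\operatorname{tr}\bar A_\tau-\operatorname{tr}\bar A_{4\tau}\ge\frac34\tau^{-1}\av{|\phi_\tau|^2}$. The traces lie in $[0,d]$. So there is a power of two $t\in[r_0,2^Jr_0]$ with
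\[
t^{-2}\av{|\tilde\phi|^2}\lesssim m^{-8},
\]
where a tilde marks objects defined with $t^2$ in place of $T$. We write $\tilde A=\bar A_{t^2}$ and set
\[
s=mt,\qquad\ell'=m^2t,\qquad\ell=m^3t,\qquad r=m^4t\le\sqrt T.
\]
By (\ref{split}), (\ref{comm}) and $\tilde S_s\lesssim1/m$, we have $\tilde\Xi[\chi_{\ell'}]=2m^{-d}\sum_z(X_z+Y_z)$, with $O(m^d)$ indices $z\in s\Z^d$. Here $X_z$ is a bounded function of $A|_{z+B_{5s}}$, and $\av{|Y_z|^2}\lesssim m^{-2}\av{\tilde W_s^2}\lesssim m^{-2}$. Since $\tilde\Xi$ is centered, (\ref{mix}) yields $\av{|\tilde\Xi[\chi_{\ell'}]|^2}\lesssim m^{-2}+m^{-d}+\delta$. A summation by parts gives $\av{|\nabla\tilde\phi[\chi_{\ell'}]|^2}\lesssim(t/\ell')^2$. Hence $\av{|\tilde q[\chi_{\ell'}]|^2}\lesssim m^{-2}+\delta$. Consequently
\[
Z=m^{-1}\|\tilde q\|_{3r}+m^3t^{-1}\|\tilde\phi\|_{2r}+\|(\tilde q)_{\ell'}\|_r
\]
satisfies $\av{Z^2}\lesssim m^{-2}+\delta$.

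\step2 Conclusion.

For every function $u$ we have $\ee_i\cdot(A-\tilde A)\nabla u=\nabla u\cdot\tilde q_i-\nabla\tilde\phi_i\cdot A\nabla u$. We treat the first product by Lemma~\ref{divcurl} with $G=(0,\tilde q_i)$, for which $D^*G=-t^{-2}\tilde\phi_i$. In the second we sum by parts. For $\zeta\in\Tc^1_r$ this gives
\[
\Big|\sum\zeta(A-\tilde A)\nabla u\Big|\lesssim Z\big(\|Du\|_{3r}+r\|\Lc u\|_r\big).
\]
First take $u=x_j+\phi_j$ and $\zeta=\chi_r$. Since $r\le\sqrt T$, the bracket is $\lesssim1+\|D\phi\|_{3r}$. The sum on the left has expectation $(\bar A-\tilde A)\ee_j$, so $|\bar A-\tilde A|^2\lesssim\av{Z^2}$.

Next take $u\in\Hc_r$, for which $r\|\Lc u\|_r\lesssim\|Du\|_{3r}$. This gives $S_r\lesssim Z+|\bar A-\tilde A|$, and thus $\av{S_r^2}\lesssim m^{-2}+\delta$. It remains to choose $m$ large and $\delta$ small.

\appendix
\section{Proof of Theorem \ref{opt}}

\step1 Linearization at small contrast.

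For (i) and (ii) we take $A=a\Id$ with $1-\delta\le a\le1$, where $\delta=\delta(d,\lambda)$ is small. Until $\delta$ is fixed, constants depend only on $d$. Let $T<\infty$, let $\phi=\phi_T$ be the approximate corrector in direction $\xi$, and let $Y=\sum\eta\E_T$. Differentiating (\ref{corr}) gives
\[
J(x):=\frac{\partial Y}{\partial a(x)}=\big(\eta|\xi+\nabla\phi|^2+\nabla v\cdot(\xi+\nabla\phi)\big)(x),
\]
where $v\in l^2$ solves $T^{-1}v+\Lc v=-2D^*\big(\eta\,(T^{-1/2}\phi,A(\xi+\nabla\phi))\big)$. Let $\bar v$ and $\bar J$ be the corresponding objects for $a\equiv1$. Since $\sum\eta^2\le L^{-d}$, energy estimates give
\begin{equation}\label{a1}
\av{|D\phi|^2}\lesssim\delta^2,\qquad\sum|D\bar v|^2\lesssim L^{-d},\qquad\sum\av{|D(v-\bar v)|^2}\lesssim\delta^2L^{-d}.
\end{equation}
We also have the pointwise bound
\begin{equation}\label{a2}
|J-\bar J|\lesssim(\eta+|\nabla\bar v|)(|\nabla\phi|+|\nabla\phi|^2)+|\nabla(v-\bar v)|(1+|\nabla\phi|).
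\end{equation}
With $n_j(k)=e^{ik_j}-1$, the Fourier transform of $\bar J$ is
\[
\Big(1-\frac{2|\xi\cdot n(k)|^2}{T^{-1}+|n(k)|^2}\Big)\hat\eta(k).
\]
Its modulus is at least $1/4$ on $\{|k|\le c/L,\ |\xi\cdot k|\le|k|/4\}$. This set has volume $\gtrsim L^{-d}$ because $d\ge2$. Hence
\begin{equation}\label{a3}
\|f*\bar J\|_{l^2}\gtrsim L^{-d/2}\sum f\qquad\text{for all }f\ge0\text{ supported in }B_L.
\end{equation}
This also holds for the $l^2$ limit of $\bar J$ as $T\uparrow\infty$.

\step2 Proof of (i).

For all $r$ and $z\in\Z^d$, let $\omega_{r,z}$ be a Bernoulli variable with mean $p_r=\delta r^{-d}(\alpha(r)-\alpha(2r))$, and let $t_{r,z}$ be uniform on $[0,1]$. All these variables are independent. Set
\[
G=\sum_{r,z}\omega_{r,z}t_{r,z}1_{z+B_r},\qquad a=1-\delta e^{-G}.
\]
If $|y|\ge4r$, no cube $z+B_R$ with $R\le r$ meets both $B_r$ and $y+B_r$. The probability that a larger cube with $\omega_{R,z}=1$ meets one of them is $\lesssim\sum_{R>r}p_RR^d\le\delta\alpha(r)$. So $A$ is $(\alpha,0)$-mixing for small $\delta$.

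Fix $r\le L$ with $p_r>0$. A superscript $z$ means that $\omega_{r,z}$ has been set to $1$. Integrating by parts in $t=t_{r,z}$, we find
\[
b_r(z):=\cov\big[Y;\omega_{r,z}(t-\tfrac12)\big]=\delta p_r\sum_{x\in z+B_r}\av{\tfrac12t(1-t)e^{-G^z(x)}J^z(x)}.
\]
The number $c_r=\av{\frac12t(1-t)e^{-G^z(x)}}$ is of order one and does not depend on $x\in z+B_r$.

We now replace $J^z$ by $\bar J$. The energy estimate gives $\sum_x\av{|D(\phi^z-\phi)(x)|^2}\lesssim\delta^2r^d$. By stationarity the same bound holds for the sum over $z$ at fixed $x$. Likewise
\[
\sum|D(v^z-v)|^2\lesssim\delta^2\sum_{z+B_r}\big(|\nabla v|^2+\eta^2|\xi+\nabla\phi|^2\big)+\sum\eta^2|D(\phi^z-\phi)|^2.
\]
Together with (\ref{a1}), these estimates yield
\[
\sum_{x\in z+B_r}\av{|\nabla\phi^z(x)|^2}\lesssim\delta^2r^d,\qquad\sum_z\sum_{x\in z+B_r}\av{|\nabla(v^z-\bar v)(x)|^2}\lesssim\delta^2r^dL^{-d}.
\]
The moments of $\nabla\phi^z(x)$ depend only on $x-z$. We may thus use Young's convolution inequality for the first term of (\ref{a2}), and the Cauchy--Schwarz inequality for the second. The result is
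\begin{equation}\label{a4}
\big\|(\delta p_r)^{-1}b_r-c_r1_{B_r}*\bar J\big\|_{l^2}\lesssim\delta r^dL^{-d/2}.
\end{equation}
By Lemma~\ref{basic} and Fatou's lemma, (\ref{a4}) persists for $T=\infty$.

We now fix $\delta$ small. Then (\ref{a3}) and (\ref{a4}) give $\|b_r\|_{l^2}^2\gtrsim p_r^2r^{2d}L^{-d}$. The variables $\omega_{r,z}(t_{r,z}-\frac12)$ are centered and orthogonal, with variance $p_r/12$. Bessel's inequality gives $\var[Y]\gtrsim L^{-d}\sum_{r\le L}p_rr^{2d}$, which is (i).

\step3 Proof of (ii).

Let $g_*$ and $g_1,g_2,g_4,\dots$ be independent fields of i.i.d.\ standard Gaussian variables, and set
\[
G=g_*+\sum_r(\delta\rho(r))^{1/2}\chi_r*g_r,\qquad a=1-\frac\delta{1+e^G}.
\]
Then $\var[G(0)]\lesssim1$, and at distances larger than $2r$ the covariance of $G$ is $O(\delta\rho(r)r^{-d})$. Moreover $\var[G[f]]\ge\sum f^2$. So linear functionals of $G$ on $B_r$ and on $y+B_r$, $|y|\ge4r$, have correlation $O(\delta\rho(r))$. For Gaussian fields, the maximal correlation of arbitrary functionals equals that of linear ones \cite{KR}. Thus $A$ is $(1_{\{r=1\}},\rho)$-mixing for small $\delta$.

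Let $u(t)=e^{t^2/2}\int_{|t|}^\infty e^{-y^2/2}dy$, a positive bounded function. Integration by parts gives
\[
b_r(z):=\cov[Y;\operatorname{sign}g_r(z)]=\delta(\delta\rho(r))^{1/2}\sum_x\chi_r(x-z)\Big\langle u(g_r(z))\frac{e^{G(x)}}{(1+e^{G(x)})^2}J(x)\Big\rangle.
\]
By (\ref{a1}) and (\ref{a2}), replacing $J$ by $\bar J$ changes the sum over $x$ by $O(\delta L^{-d/2})$ in the $l^2$ norm with respect to $z$. The sum then becomes $f*\bar J$, with $f\ge0$ supported in $B_r$ and of mass of order one. As in Step 2, we get $\|b_r\|_{l^2}^2\gtrsim\rho(r)L^{-d}$ for $r\le L$ and $T\le\infty$. Bessel's inequality gives (ii).

\step4 A neutral inclusion that concentrates the field.

For (iii) we build a lattice version of Meyers' example \cite{Me}, which leaves a uniform field unchanged outside a cube. Let $\e=(2-\beta)/4$. Constants may now depend on $\beta$. For given $R$, let
\[
f(t)=\max\big\{1,(R/\max\{t,1\})^{1-\e}\big\},
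\]
so that $-(1-\e)f\le tf'\le0$. For $x\in\R^2$ set $x_\pm=x_1\pm x_2$ and
\[
u=x_+f\Big(\sqrt{x_+^2+\e^2x_-^2}\Big),\qquad v=x_-f\Big(\sqrt{x_-^2+\e^2x_+^2}\Big).
\]
In the coordinates $x_\pm$ we have $\e f\le\partial_+u\le f$ and $|\partial_-u|\le\e f/2$, and symmetrically for $v$. Hence $\partial_1u$, $\partial_2u$, $\partial_1v$ and $-\partial_2v$ are all positive and comparable to $f(|x|)$. For $x\in\Z^2$ let
\[
j_1(x)=v\big(x+(\tfrac12,-\tfrac12)\big)-v\big(x+(\tfrac12,\tfrac12)\big),\qquad j_2(x)=v\big(x+(\tfrac12,\tfrac12)\big)-v\big(x+(-\tfrac12,\tfrac12)\big).
\]
Then $\nabla^*\cdot j=0$. The numbers $\nabla_iu(x)$ and $j_i(x)$ are comparable to $f(|x|)$, and they equal $1$ for $|x|\ge CR$. Also $|u-x_+|\le R$.

Let $\omega(x_3,\dots,x_d)\in[0,1]$ equal $1$ on $B_R$ and vanish outside $B_{3R}$, with $|\nabla_i\omega|\le1/(2R)$. If $d=2$, take $\omega=1$. With $\mathbf1=(1,\dots,1)$, set
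\[
\psi_R=\omega\,(u-x_+),\qquad\mathbf j=\mathbf1+\omega\,(j_1-1,j_2-1,0,\dots,0),\qquad A_R=\operatorname{diag}\Big(\frac{\mathbf j_i}{1+\nabla_i\psi_R}\Big).
\]
For $i\le2$ the numerator and denominator are positive and comparable. For $i\ge3$ both lie in $[\frac12,\frac32]$. So $A_R$ is elliptic uniformly in $R$, and $\nabla^*\cdot A_R(\mathbf1+\nabla\psi_R)=0$. Outside a cube $B_{C_1R}$ we have $A_R=\Id$, $\psi_R=0$ and $\nabla\psi_R=0$. Finally
\begin{equation}\label{a5}
\sum|\nabla\psi_R|^2\lesssim R^d,\qquad\sum_{B_{C_1R}}|\mathbf1+\nabla\psi_R|^4\gtrsim R^{d-2}R^{4(1-\e)}=R^{d+\beta}.
\end{equation}
The lower bound comes from the sites with $x_1=x_2=0$.

\step5 Proof of (iii).

Select each cube $z+B_{C_1R}$ independently with probability $\delta R^{-d-\beta}$. Retain a selected cube if it meets no other selected cube of equal or larger size. The retained cubes are disjoint, and for small $\delta$ a selected cube is retained with probability at least $1/2$. Let $A=A_R(\cdot-z)$ on each retained cube, and $A=\Id$ elsewhere. After multiplication by a constant, the entries lie in $[\lambda,1]$ for some $\lambda>0$.

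The restriction $A|_{B_r}$ is determined by the selected cubes contained in $B_{2r}$, unless a selected cube with $C_1R>r/4$ meets $B_{2r}$. This event has probability $\lesssim\delta r^{-\beta}$. So $A$ is $(r^{-\beta},0)$-mixing for small $\delta$.

Let $\xi=d^{-1/2}\mathbf1$, and consider the sum of $d^{-1/2}\nabla\psi_R(\cdot-z)$ over the retained cubes. By (\ref{a5}) it is a mean square limit of gradients of bounded stationary fields, and it solves the corrector equation. By Lemma~\ref{basic} it equals $\nabla\phi_\infty$. The second part of (\ref{a5}) gives
\[
\av{\E_\infty^2}\gtrsim\sum_R\delta R^{-d-\beta}R^{d+\beta}=\infty.
\]
Since $\eta$ and $\E_\infty$ are nonnegative and $\av{\E_\infty}<\infty$, this proves (iii).

\end{document}
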